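\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\ZP}{\mathbb{ZP}}
\newcommand{\NP}{\mathbb{NP}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bX}{\mathbf X}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bw}{\mathbf w}

\title[Unistructurality from the Laurent phenomenon]
{Unistructurality of cluster algebras from the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{13F60}
\keywords{Cluster algebras, unistructurality, Laurent phenomenon}

\begin{document}

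\begin{abstract}
We give an elementary proof of the theorem of Cao and Li that the clusters of a
skew-symmetrizable cluster algebra, with coefficients in an arbitrary semifield,
are determined by its set of cluster variables. The only theorem on cluster
algebras that the proof assumes is the Laurent phenomenon.
\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra $\mathcal A(\mathcal S)$ comes with a set of generators, the
\emph{cluster variables}, and with a family of finite subsets of this set, the
\emph{clusters}. Mutation produces the two together. Assem, Schiffler and
Shramchenko predicted that the second can be recovered from the first.

\begin{Conjecture}[{\cite[Conjecture 1.2]{ASS}}]\label{conj}
Every cluster algebra is unistructural: its set of cluster variables determines
its clusters and its exchange graph (Definition \ref{defuni}).
\end{Conjecture}

For trivial coefficients, the conjecture was established in rank $2$ and Dynkin
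type \cite{ASS}, in type $\tilde A$ \cite{B}, and for unpunctured surfaces
\cite{BP}. Cao and Li \cite{CL2} then proved the following theorem.

\begin{Theorem}\label{main}
Every skew-symmetrizable cluster algebra, with coefficients in an arbitrary
semifield, is unistructural.
\end{Theorem}

Theirs is the only proof in this generality that we know of. It uses Laurent
positivity, the fact that $g$-vectors distinguish cluster monomials, and three
results of \cite{CL1}: the enough $g$-pairs property, the properties of the
compatibility degree, and the theorem that pairwise compatible variables lie in
one cluster. These inputs rest on the scattering diagrams of \cite{GHKK}.

The proof given here needs none of them, and it does not use sign-coherence. It
starts from the Laurent phenomenon. From \cite{CL2} we keep one idea: to expand
a cluster variable in a cluster for which some term has only prescribed
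variables in its denominator. To find such a cluster, we attach a coefficient
$q$ to the prescribed variables and put $q=0$. This is a one-parameter form of
the freezing operator of Qin \cite{Q}. The main step, Lemma \ref{lemkey}, is
closely related to the enough $g$-pairs property and to \cite[Theorem 1.1]{Q},
both of which were proved with scattering diagrams, following Muller \cite{M}.
We prove it by a short induction on mutations. A comparison of degrees then
gives the theorem.

Section 2 contains the definitions and two elementary tools. Section 3 contains
the proof of Theorem \ref{main}.

\section{Preliminaries}

\subsection{Cluster algebras}
We write $[b]_+=\max(b,0)$, and $\bx^{\ba}=\prod_ix_i^{a_i}$ for
$\ba\in\mathbb Z^n$. If $H$ is a torsion-free abelian group, then the group ring
$\mathbb ZH$ is a domain and its group of units is $\pm H$.

Let $\mathbb P$ be a \textbf{semifield}, that is, a multiplicative abelian group
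with a commutative and associative operation $\oplus$ over which multiplication
distributes. Such a group is torsion-free \cite{FZ1}. An example is
$\operatorname{Trop}(q)=\{q^c\mid c\in\mathbb Z\}$, with
$q^c\oplus q^d=q^{\min(c,d)}$. Let $\mathcal F$ be a field of rational functions
in $n$ variables over the fraction field of $\ZP$.

\begin{Definition}
A \textbf{seed} $(\bx,\by,B)$ consists of a free generating set
$\bx=\{x_1,\dots,x_n\}$ of $\mathcal F$ over that field, called a
\textbf{cluster}, a tuple $\by\in\mathbb P^n$, and an $n\times n$ integer matrix
$B=(b_{ij})$ which is \textbf{skew-symmetrizable}: there are positive integers
$r_1,\dots,r_n$ with
\begin{equation}\label{skew}
b_{ij}r_j=-b_{ji}r_i\qquad\text{for all }i,j.
\end{equation}
Its \textbf{mutation} in direction $k$ is the seed $(\bx',\by',B')$ in which
$x_i'=x_i$ for $i\ne k$,
\begin{gather}
x_kx_k'=\frac{y_k}{1\oplus y_k}\prod_ix_i^{[b_{ik}]_+}
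       +\frac{1}{1\oplus y_k}\prod_ix_i^{[-b_{ik}]_+},\label{xmut}\\
y_k'=y_k^{-1},\qquad
y_i'=y_iy_k^{[b_{ki}]_+}(1\oplus y_k)^{-b_{ki}}\quad(i\ne k),\label{ymut}
\end{gather}
and $b_{ij}'$ equals $-b_{ij}$ if $k\in\{i,j\}$ and
$b_{ij}+\operatorname{sgn}(b_{ik})[b_{ik}b_{kj}]_+$ otherwise.
\end{Definition}

Mutation is an involution, and $B'$ satisfies \eqref{skew} with the same $r_i$.
Let $\mathbb T_n$ be the $n$-regular tree, with the edges at each vertex labeled
$1,\dots,n$. A \textbf{cluster pattern} $\mathcal S$ is a family of seeds
$(\bx_t,\by_t,B_t)$, $t\in\mathbb T_n$, in which the seeds at the ends of an
edge labeled $k$ are related by mutation in direction $k$. We write
$\bx_t=\{x_{1;t},\dots,x_{n;t}\}$ and $B_t=(b_{ij}^t)$. The $x_{i;t}$ are the
\textbf{cluster variables}. They form a set $\mathcal X(\mathcal S)$, which
generates the \textbf{cluster algebra} $\mathcal A(\mathcal S)$ over $\ZP$. As
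in \cite{CL2}, the \textbf{exchange graph} has the clusters as its vertices, two
of them being adjacent when they share exactly $n-1$ elements.

\begin{Theorem}[Laurent phenomenon, {\cite[Theorem 3.1]{FZ1}}]\label{LP}
For every cluster $\bx$ of $\mathcal S$, we have
$\mathcal X(\mathcal S)\subseteq\ZP[\bx^{\pm1}]$.
\end{Theorem}

\begin{Definition}[\cite{ASS,CL2}]\label{defuni}
We call $\mathcal A(\mathcal S)$ \textbf{unistructural} if every cluster algebra
$\mathcal A(\mathcal S')$ over $\ZP$ with
$\mathcal X(\mathcal S')=\mathcal X(\mathcal S)$ has the same clusters and the
same exchange graph as $\mathcal A(\mathcal S)$.
\end{Definition}

In this situation both ambient fields are generated by $\ZP$ and
$\mathcal X(\mathcal S)$. Hence they coincide, and the two ranks are equal.

\subsection{Exchange binomials}
We will apply the Laurent phenomenon mainly through the following observation.

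\begin{Lemma}\label{lembin}
Let $H$ be a torsion-free abelian group and $u$ an indeterminate over
$\mathbb ZH$. Let each of $P,Q\in\mathbb ZH$ be a sum of two elements of $H$,
not necessarily distinct. Put $u'=P/u$ and $u''=Q/u$.

(i) If $h\in\pm H$ and $hu^a\in\mathbb ZH[(u')^{\pm1}]$, then $a\ge0$.

(ii) If $u''\in\mathbb ZH[(u')^{\pm1}]$ and $u'\in\mathbb ZH[(u'')^{\pm1}]$,
then $u''\in Hu'$.
\end{Lemma}

\begin{proof}
(i) Since $hu^a=hP^a(u')^{-a}$, we have $P^a\in\mathbb ZH$. But $P$ is not a
unit.

(ii) Since $u''=(Q/P)u'$, both $Q/P$ and $P/Q$ lie in $\mathbb ZH$. Thus
$Q/P\in\pm H$, and the sign is $+$ because $P$ and $Q$ have positive
coefficients.
\end{proof}

\subsection{Degree functions}
For a cluster $\bx$, let $\mathcal F_+$ be the set of quotients of nonzero
elements of $\NP[\bx]$. By \eqref{xmut} it contains all cluster variables, so it
is the closure of $\mathbb P\cup\mathcal X(\mathcal S)$ under the addition,
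multiplication and division of $\mathcal F$. In particular, it depends on
$\mathcal S$ only through the set $\mathcal X(\mathcal S)$. The same is
therefore true of the following notion.

\begin{Definition}
A \textbf{degree function} for $\mathcal S$ is a map
$\delta:\mathcal F_+\to\mathbb Z$ which vanishes on $\mathbb P$ and satisfies
$\delta(fg)=\delta(f)+\delta(g)$ and $\delta(f+g)=\max(\delta(f),\delta(g))$.
\end{Definition}

For example, let $\bx$ be a cluster and $\bw\in\mathbb Z^n$. For
$0\ne f\in\ZP[\bx^{\pm1}]$, put
\[
\deg_{\bx,\bw}(f)=\max\{\bw\cdot\ba\mid
\bx^{\ba}\text{ has a nonzero coefficient in }f\}.
\]
Since $\ZP$ is a domain, this map is additive on products and extends to
$\mathcal F\setminus\{0\}$. Since nothing cancels in a sum of elements of
$\NP[\bx]$, it restricts to a degree function.

Let $t,t'$ be joined by an edge labeled $k$. By \eqref{xmut}, every degree
function satisfies
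\begin{equation}\label{trop}
\delta(x_{k;t})+\delta(x_{k;t'})=
\max\Big(\sum_i[b^t_{ik}]_+\delta(x_{i;t}),\
         \sum_i[-b^t_{ik}]_+\delta(x_{i;t})\Big).
\end{equation}
This recurrence is familiar from denominator vectors \cite[(7.7)]{FZ4}. Note
that the coefficients do not appear in it.

\section{Proof of Theorem \ref{main}}

Fix a cluster pattern $\mathcal S$. The first lemma is a variant of
\cite[Lemma 3.7]{CKLP} and \cite[Lemma 5.1]{CL1}. We prove it by looking at
units, in the manner of \cite{GLS}.

\begin{Lemma}\label{lemmono}
Let $\bx$ be a cluster and $z$ a cluster variable of $\mathcal S$. If
$\bx^{\ba}=cz$ with $\ba\in\mathbb Z^n$ and $c\in\ZP$, then $z\in\bx$.
\end{Lemma}

\begin{proof}
Suppose that a cluster variable is a unit of $\ZP[\bz^{\pm1}]$ for some cluster
$\bz$, so that it equals $\pm p\bz^{\bb}$ with $p\in\mathbb P$. Then $\bb\ne0$,
since no cluster variable lies in $\ZP$. Also $\bb\in\mathbb N^n$, by Lemma
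\ref{lembin}(i) and the Laurent phenomenon for the $n$ mutations of $\bz$.

Theorem \ref{LP} gives $c^{-1}\in\ZP$, so $c\in\pm\mathbb P$. By the previous
paragraph, $0\ne\ba\in\mathbb N^n$. Choose a cluster $\bz$ containing $z$. Each
$x_i$ with $a_i>0$ divides the unit $cz$ in $\ZP[\bz^{\pm1}]$. It is thus a
unit, and has total degree at least $1$ in $\bz$. As $cz$ has total degree $1$,
we get $x_i=cz$ for some $i$.

It remains to show that $c=1$. For $0\ne f\in\NP[\bx]$, define
$\pi(f)\in\mathbb P$ by replacing each $x_j$ by $1$ and $+$ by $\oplus$. Then
$\pi(fg)=\pi(f)\pi(g)$ and $\pi(f+g)=\pi(f)\oplus\pi(g)$. The two coefficients
in \eqref{xmut} have $\oplus$-sum $1$. By induction on mutations, every cluster
variable can therefore be written as $f/g$ with $\pi(f)=\pi(g)$. Writing $z$ in
this way, we get $x_ig=cf$. This forces $c\in\mathbb P$, and applying $\pi$
gives $c=1$.
\end{proof}

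Now fix a vertex $t_0$ and a decomposition $\{1,\dots,n\}=I\sqcup J$. Let
$\mathbb T_I$ be the set of vertices reached from $t_0$ along edges with labels
in $I$. Consider an auxiliary pattern $\widetilde{\mathcal S}$ over
$\operatorname{Trop}(q)$ with the same matrices $B_t$. Denote its clusters by
$\bX_t=\{X_{1;t},\dots,X_{n;t}\}$ and its coefficients by $q^{c_{i;t}}$, where
we choose
\[
c_{i;t_0}=0\quad(i\in I),\qquad c_{j;t_0}=1\quad(j\in J).
\]
By \eqref{ymut}, a mutation in a direction $k$ with $c_{k;t}=0$ changes no
coefficient. Hence $c_{i;s}=c_{i;t_0}$ for all $s\in\mathbb T_I$ and all $i$. We
view each $X_{i;t}$ as a rational function of $q$ over the field
$\mathbb Q(\bX_{t_0})$.

\begin{Lemma}\label{lemlimit}
(i) Each $X_{i;t}$ has a finite nonzero value $u_{i;t}$ at $q=0$, and
$\bu_t=(u_{1;t},\dots,u_{n;t})$ freely generates $\mathbb Q(\bX_{t_0})$. If
$t,t'$ are joined by an edge labeled $k$ and
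$\varepsilon=\operatorname{sgn}(c_{k;t})$, then
\begin{equation}\label{umut}
u_{k;t}u_{k;t'}=
\begin{cases}
\prod_iu_{i;t}^{[b^t_{ik}]_+}+\prod_iu_{i;t}^{[-b^t_{ik}]_+}
   &\text{if }c_{k;t}=0,\\[4pt]
\prod_iu_{i;t}^{[-\varepsilon b^t_{ik}]_+}&\text{if }c_{k;t}\ne0.
\end{cases}
\end{equation}

(ii) For all $i,s,t$, we have $X_{i;t}=\sum_{e\ge0}q^eL_e(\bX_s)$, a finite sum
in which the $L_e$ are Laurent polynomials over $\mathbb Z$. Consequently
$u_{i;t}=L_0(\bu_s)\in\mathbb Z[\bu_s^{\pm1}]$.

(iii) The element $m_t=\prod_iu_{i;t}^{r_ic_{i;t}}$ does not depend on $t$.
\end{Lemma}

Part (ii) is a case of \cite[Proposition 11.2]{FZ2}. Part (iii) is an analogue
of the duality between $c$- and $g$-vectors in \cite{NZ}; here $c_{k;t}$ is a
single integer, so no sign-coherence is needed.

\begin{proof}
(i) Use induction on the distance from $t_0$. The two coefficients in
\eqref{xmut} are $q^{[c_{k;t}]_+}$ and $q^{[-c_{k;t}]_+}$, so putting $q=0$
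gives \eqref{umut}. Its right side is a nonzero polynomial in the $u_{i;t}$ with
$i\ne k$. Hence $u_{k;t'}$ is finite and nonzero, and $\bu_{t'}$ generates the
same field as $\bu_t$.

(ii) By Theorem \ref{LP}, $X_{i;t}=\sum_{e\ge e_0}q^eL_e(\bX_s)$ with
$e_0\in\mathbb Z$ and $L_{e_0}\ne0$. By (i), $L_{e_0}(\bu_s)\ne0$. So $e_0$ is
the order of $X_{i;t}$ at $q=0$, which is $0$.

(iii) Take $t,t',k,\varepsilon$ as in (i). If $c_{k;t}=0$, then $m_t$ and
$m_{t'}$ have the same factors. Otherwise \eqref{ymut} gives
$c_{k;t'}=-c_{k;t}$ and $c_{i;t'}=c_{i;t}+[\varepsilon b^t_{ki}]_+c_{k;t}$ for
$i\ne k$. By \eqref{skew},
$[\varepsilon b^t_{ki}]_+r_i=[-\varepsilon b^t_{ik}]_+r_k$. Hence, by
\eqref{umut},
\[
\frac{m_{t'}}{m_t}=
\bigg(\frac{\prod_iu_{i;t}^{[-\varepsilon b^t_{ik}]_+}}{u_{k;t}u_{k;t'}}
\bigg)^{r_kc_{k;t}}=1.\qedhere
\]
\end{proof}

Let $\Gamma_t\cong\mathbb Z^n$ be the multiplicative group of Laurent monomials
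in $\bu_t$. Lemma \ref{lemlimit}(ii) and Lemma \ref{lembin}(i), applied to the
first line of \eqref{umut}, give the following rule.
\begin{itemize}
\item[$(*)$] \emph{If $c_{k;t}=0$ and some $u_{i;s}$ lies in $\Gamma_t$, then
the exponent of $u_{k;t}$ in $u_{i;s}$ is nonnegative.}
\end{itemize}

\begin{Lemma}\label{lemkey}
For every $t\in\mathbb T_n$ there is $s\in\mathbb T_I$ with $\Gamma_t=\Gamma_s$.
\end{Lemma}

\begin{proof}
This is clear for $t=t_0$. Suppose that $\Gamma_t=\Gamma_s=:\Gamma$ with
$s\in\mathbb T_I$, and let $t'$ be joined to $t$ by an edge labeled $k$. If
$c_{k;t}\ne0$, then $\Gamma_{t'}=\Gamma$ by \eqref{umut}. So assume that
$c_{k;t}=0$.

Let $\nu:\Gamma\to\mathbb Z$ give the exponent of $u_{k;t}$ with respect to the
basis $\bu_t$. By $(*)$, $\nu(u_{j;s})\ge0$ for all $j$. By Lemma
\ref{lemlimit}(iii),
\[
\sum_{j\in J}r_j\nu(u_{j;s})=\nu(m_s)=\nu(m_t)=r_kc_{k;t}=0.
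\]
Thus $\nu(u_{j;s})=0$ for $j\in J$. Since $\nu\ne0$, there is $i\in I$ with
$\nu(u_{i;s})>0$.

For $l\ne k$, write $u_{l;t}=\bu_s^{\ba}$. By $(*)$ with the roles of $s$ and
$t$ exchanged, $a_j\ge0$ for $j\in I$. So all terms of the sum
\[
0=\nu(u_{l;t})=\sum_{j\in I}a_j\nu(u_{j;s})
\]
are nonnegative, and hence $a_i=0$. This shows that
\[
H:=\langle u_{l;t}\mid l\ne k\rangle\ \subseteq\
H':=\langle u_{j;s}\mid j\ne i\rangle.
\]
The surjection $\Gamma/H\to\Gamma/H'$ between infinite cyclic groups is an
isomorphism, so $H=H'$. Then $u_{i;s}$ generates $\Gamma/H$, and
$\nu(u_{i;s})>0$ gives $u_{i;s}\in Hu_{k;t}$.

Let $s'\in\mathbb T_I$ be joined to $s$ by the edge labeled $i$. Since
$c_{k;t}=c_{i;s}=0$, \eqref{umut} gives
\[
u_{k;t'}=P/u_{k;t},\qquad u_{i;s'}=Q/u_{k;t},
\]
where each of $P,Q$ is a sum of two elements of $H$. By Lemma
\ref{lemlimit}(ii), each of $u_{k;t'}$ and $u_{i;s'}$ is a Laurent polynomial in
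the other over $\mathbb ZH$. Lemma \ref{lembin}(ii) gives
$u_{i;s'}\in Hu_{k;t'}$. Therefore $\Gamma_{t'}=\Gamma_{s'}$.
\end{proof}

We now return to the pattern $\mathcal S$ and its own coefficients.

\begin{Proposition}\label{prop}
Let $U$ be a subset of a cluster of $\mathcal S$, and let
$z\in\mathcal X(\mathcal S)$. There are a cluster $\bx\supseteq U$ of
$\mathcal S$ and a vector $\ba\in\mathbb Z^n$ such that

(i) $a_i\ge0$ whenever $x_i\notin U$;

(ii) $\delta(\bx^{\ba})\le\delta(z)$ for every degree function $\delta$ for
$\mathcal S$.
\end{Proposition}

\begin{proof}
Write $U=\{x_{j;t_0}\mid j\in J\}$ and $z=x_{l;t}$, and form
$\widetilde{\mathcal S}$ for this $t_0$ and $J$. By Lemma \ref{lemkey},
$u_{l;t}=\bu_s^{\ba}$ for some $s\in\mathbb T_I$ and $\ba\in\mathbb Z^n$. The
cluster $\bx=\bx_s$ contains $U$, and (i) follows from $(*)$.

By Lemma \ref{lemlimit}(ii) and the algebraic independence of $\bu_s$,
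\[
X_{l;t}\in\bX_s^{\ba}+q\,\mathbb Z[q][\bX_s^{\pm1}].
\]
So $\bX_s^{\ba}$ has a nonzero coefficient in $X_{l;t}$. Given $\delta$, put
$w_i=\delta(x_{i;s})$ and consider the degree function
$\tilde\delta=\deg_{\bX_s,\bw}$ for $\widetilde{\mathcal S}$. The numbers
$\delta(x_{i;v})$ and $\tilde\delta(X_{i;v})$ agree for $v=s$ and obey the same
recurrence \eqref{trop}, so they agree for all $v\in\mathbb T_n$. Hence
\[
\delta(z)=\tilde\delta(X_{l;t})\ge\bw\cdot\ba=\delta(\bx^{\ba}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\mathcal X(\mathcal S')=\mathcal X(\mathcal S)$, and let
$\bz=\{z_1,\dots,z_n\}$ be a cluster of $\mathcal S'$. Let $U$ be maximal among
the subsets of $\bz$ that are contained in a cluster of $\mathcal S$. Assume
that $U\ne\bz$, say $z_1\notin U$. Apply Proposition \ref{prop} to $U$ and $z_1$
to obtain $\bx$ and $\ba$.

Each $x_i$ is a cluster variable of $\mathcal S'$, so it lies in
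$\ZP[\bz^{\pm1}]$. If $a_i<0$, then $x_i\in U\subseteq\bz$. Therefore
$\bx^{\ba}\in\ZP[\bz^{\pm1}]$. Let $\bz^{\bb}$ be a monomial with a nonzero
coefficient in $\bx^{\ba}$. The patterns $\mathcal S$ and $\mathcal S'$ have the
same degree functions, so
\[
\bw\cdot\bb\le\deg_{\bz,\bw}(\bx^{\ba})\le\deg_{\bz,\bw}(z_1)=w_1
\qquad\text{for all }\bw\in\mathbb Z^n.
\]
Replacing $\bw$ by $-\bw$ shows that equality holds, so $\bb=(1,0,\dots,0)$.
Thus $\bx^{\ba}=cz_1$ with $c\in\ZP$, and Lemma \ref{lemmono} gives
$z_1\in\bx$. Then $U\cup\{z_1\}\subseteq\bx$, contrary to the maximality of $U$.

Hence $U=\bz$. Since $\bz$ has $n$ elements, it is a cluster of $\mathcal S$. By
symmetry, the two patterns have the same clusters, and so they have the same
exchange graph.
\end{proof}

The same lemmas recover the description of cluster automorphisms in
\cite{ASS,CL2}. A \textbf{cluster automorphism} is a $\ZP$-algebra automorphism
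of $\mathcal A(\mathcal S)$ that sends some cluster to a cluster and commutes
with all sequences of mutations.

\begin{Corollary}
The cluster automorphisms of $\mathcal A(\mathcal S)$ are exactly the
restrictions of the $\ZP$-automorphisms of $\mathcal F$ that permute
$\mathcal X(\mathcal S)$.
\end{Corollary}

\begin{proof}
A cluster automorphism extends to the fraction field $\mathcal F$. It permutes
$\mathcal X(\mathcal S)$ because every cluster variable is reached from every
seed by mutations.

Conversely, let $f$ permute $\mathcal X(\mathcal S)$. The seeds
$(f(\bx_t),\by_t,B_t)$ form a pattern $\mathcal S'$ with
$\mathcal X(\mathcal S')=\mathcal X(\mathcal S)$, so each $f(\bx_t)$ is a
cluster of $\mathcal S$ by Theorem \ref{main}. Let $x'$ and $x''$ replace
$x\in f(\bx_t)$ under mutation in $\mathcal S$ and $\mathcal S'$ respectively.
By Theorem \ref{LP} and Lemma \ref{lembin}(ii), $x''\in Hx'$, where $H$ is
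generated by $\mathbb P$ and $f(\bx_t)\setminus\{x\}$. Lemma \ref{lemmono} then
gives $x''=x'$, so $f$ commutes with mutations.
\end{proof}

The proof of Theorem \ref{main} uses very little about $\mathcal S'$, and it
shows how to read off the clusters from $\mathcal X(\mathcal S)$. A subset
$\bz\subseteq\mathcal X(\mathcal S)$ is a cluster if and only if it is
algebraically independent over $\ZP$ and every cluster variable is both an
element of $\ZP[\bz^{\pm1}]$ and a quotient of two elements of $\NP[\bz]$.

\end{document}
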